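\documentclass[conference,a4paper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\STAB}{STAB}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Hor}{\overline{H}_{\vee}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\qedbox}{\hfill$\square$}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Complementary Graph Entropy Is Not Subadditive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complementary graph entropy $\Hb$ is the optimal rate of zero-error source coding with side information at the decoder. K\"orner's graph entropy $H_\kappa$ is subadditive under the union of two graphs on the same vertex set, and it is a long-standing question whether $\Hb$ is too. We show that it is not: when the side information may switch between two channels, the optimal rate can exceed the sum of the two individual rates. The counterexample is explicit and is built from pentagons. We then find the inequality that does hold, and prove that it is sharp: the largest increase in rate that a graph can cause is the regularization of $\Hb$ over its OR powers. This regularization is itself subadditive. It equals the single-letter quantity $H_\kappa$ for all h-perfect graphs and all odd antiholes, under every distribution. The main tool is a rank bound that needs one zero entry per non-adjacent pair instead of two.
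\end{abstract}

\section{Introduction}\label{section:intro}

An encoder observes an i.i.d.\ sequence $X^n$, and a decoder that holds a correlated sequence $Y^n$ must recover $X^n$ without any error. We ask how the optimal rate behaves when the decoder's uncertainty comes from two causes instead of one.

\subsection{Characteristic graphs and their two entropies}

The data of the problem form a probabilistic graph $G$, in which two source letters are adjacent when some side information letter is compatible with both \cite{witsenhausen}. A code of length $n$ is a coloring of the AND power $G^{\wedge n}$. Writing $H_\chi$ for the least entropy of a coloring, the optimal rate is
\begin{align}
  \Hb(G)=\lim_{n\to\infty}\tfrac1n H_\chi(G^{\wedge n})=\inf_{n\geq1}\tfrac1n H_\chi(G^{\wedge n}),\label{eq:defHb}
\end{align}
see \cite{alonorlitsky}. By \cite{koulgi}, this is the complementary graph entropy of K\"orner and Longo \cite{kornerlongo}.

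K\"orner's graph entropy $H_\kappa$ \cite{korner73} is a single-letter upper bound on $\Hb$. Many of its applications rest on its subadditivity \cite{korner86}: if $G_1$ and $G_2$ share their vertices and their distribution, then $H_\kappa(G_1\cup G_2)\leq H_\kappa(G_1)+H_\kappa(G_2)$.

\subsection{Switching side information and the union of graphs}

Consider one source and two side information channels, with characteristic graphs $G_1$ and $G_2$. The decoder knows which channel is in use, and the encoder does not. If the channel stays the same over the block, the rate $\max(\Hb(G_1),\Hb(G_2))$ suffices \cite{simonyi03,tuncel}. If it may change arbitrarily from letter to letter, the characteristic graph is $G_1\cup G_2$. The subadditivity question asks whether the sum of the two rates suffices in that case:
\begin{align}
  \Hb(G_1\cup G_2)\overset{?}{\leq}\Hb(G_1)+\Hb(G_2).\label{eq:question}
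\end{align}
To our knowledge, the question goes back to K\"orner and Marton \cite{kornermarton} and has remained open; see \cite{simonyi01,tuncel}. Sending both codewords does not settle it, since two source words may differ along $G_1$ in some positions and along $G_2$ in others.

\subsection{Related work}

Tuncel et al.\ \cite{tuncel} prove that $\Hb$ is subadditive under two other operations, the AND product and the disjoint union. Charpenay, Le Treust and Roumy \cite{clr} give an identity between these two operations, which we use to bound the rate of one of our graphs. In \cite{clr2} they derive from Haemers' work \cite{haemers} an example where the inequality for the AND product is strict. Alon \cite{alonunion} and, recently, Zeiss \cite{zeiss} use rank bounds to disprove natural identities for the Shannon capacity $\Theta$ of disjoint unions and of categorical products. A counterexample to \eqref{eq:question} comes instead from an OR product of unexpectedly small capacity. Lov\'asz's bound \cite{lovasz} cannot certify one, because it is multiplicative under that product.

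Our lower bound combines two known ideas with Haemers' bound. Matrices with one-sided zero patterns bound the Sperner capacity of directed graphs \cite{calderbank,blokhuis,alondigraphs}. The ones we use for odd cycles and their complements are of the local coloring type studied by K\"orner, Pilotto and Simonyi \cite{kps}. Restricting to words of equal total height is a standard step for Sperner capacities \cite{gkv} and for degenerations of tensors \cite{strassen,cftz}. We use it to turn one-sided zeros into an upper bound on the capacity of an undirected OR product.

\subsection{Contributions}

We disprove \eqref{eq:question} in Theorem \ref{th:main} and Corollary \ref{cor:union}. The excess can be a fixed proportion of arbitrarily large rates, and the same failure occurs for fixed-length codes.

We then determine what replaces \eqref{eq:question}. The inequality becomes true, and sharp, when one of the two terms on the right is regularized over OR powers (Theorem \ref{th:sharp}). We compute this regularization for a class that contains all perfect and all minimal imperfect graphs (Theorem \ref{th:single}). It follows that every imperfect graph takes part in a counterexample.

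Section \ref{section:defs} fixes the notation. The counterexample is in Section \ref{section:main}, the further results are in Section \ref{section:consequences}, and Section \ref{section:example} gives numerical values. Sections \ref{section:proofrank} to \ref{section:proofsingle} contain the remaining main proofs.

\section{Notations and definitions}\label{section:defs}

Graphs are finite and have no loops, and logarithms are in base $2$. A probabilistic graph is a triple $G=(\cV,\mathcal E,P_V)$, and $V$ denotes a random vertex with distribution $P_V$. Two vertices are \emph{separated} if they are distinct and non-adjacent. A set is independent if its vertices are pairwise separated, and $\alpha(G)$ is the largest size of such a set. A coloring is a map on $\cV$ whose fibers are independent. The subgraph induced by $\cS\subseteq\cV$ is $G[\cS]$, and $G^\circ$ is $G$ with all its edges deleted.

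The pentagon $G_5$ has vertex set $\mathbb Z_5$, the uniform distribution, and an edge between $v$ and $v'$ when $v-v'=\pm1$.

\begin{definition}[AND and OR products]
The graphs $G_1\wedge\dots\wedge G_k$ and $G_1\vee\dots\vee G_k$ have vertex set $\cV_1\times\dots\times\cV_k$, with the product distribution. Two distinct tuples are adjacent in the AND product if they are separated in no coordinate. They are adjacent in the OR product if they are adjacent in some coordinate. Powers are written $G^{\wedge k}$ and $G^{\vee k}$.
\end{definition}

\begin{definition}[Union and disjoint union]
The union of $G_1=(\cV,\mathcal E_1,P_V)$ and $G_2=(\cV,\mathcal E_2,P_V)$ is $G_1\cup G_2=(\cV,\mathcal E_1\cup\mathcal E_2,P_V)$.

Given a distribution $P_A$ on a finite set $\cA$, the disjoint union $\bigsqcup_{a\in\cA}^{P_A}G_a$ consists of disjoint copies of the $G_a$, with no edge between different copies. A vertex $v$ of $G_a$ has probability $P_A(a)P_{V_a}(v)$.
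\end{definition}

\begin{definition}[K\"orner graph entropy, as in \cite{cklms}]
Let $\STAB(G)$ be the convex hull of the indicator vectors of the independent sets of $G$. Then
\begin{align}
  H_\kappa(G)=\min_{w\in\STAB(G)}\sum_{v\in\cV}P_V(v)\log\frac1{w_v}.\label{eq:defHk}
\end{align}
\end{definition}

The following elementary facts are proved in Appendix \ref{section:proofbasic}.

\begin{lemma}\label{lemma:basic}
For all probabilistic graphs:
\begin{enumerate}
\item[(i)] If some map $\phi:\cV\to\cV'$ sends edges to edges and $P_V$ to $P_{V'}$, then $\Hb(G)\leq\Hb(G')$. In particular, deleting edges does not increase $\Hb$.
\item[(ii)] $\Hb(G^{\wedge k})=k\Hb(G)$.
\item[(iii)] $\Hb(G\vee G')\geq\Hb(G)$, with equality if $G'$ has no edge.
\item[(iv)] $\Hb(G_1\vee\dots\vee G_k)\leq\sum_{i\leq k} H_\kappa(G_i)$.
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:or}
An OR product is a particular union:
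\begin{align}
  G\vee G'=(G\vee G'^{\circ})\cup(G^\circ\vee G').\label{eq:orunion}
\end{align}
By Lemma \ref{lemma:basic}(iii), the two graphs on the right have rates $\Hb(G)$ and $\Hb(G')$.
\end{remark}

\section{Main result}\label{section:main}

For $k\geq1$, let $F_k$ be the disjoint union of $G_5$ and $G_5^{\vee k}$, with respective weights $\frac{k}{k+1}$ and $\frac1{k+1}$. On its own, the pentagon needs $\frac12\log5\approx1.161$ bits per letter \cite{koulgi}. Theorem \ref{th:main} shows that adding it to $F_k$ costs almost $\log\frac52\approx1.322$ bits when $k$ is large.

\begin{theorem}\label{th:main}
For all $k\geq1$,
\begin{align}
  \Hb(G_5\vee F_k)\geq\Hb(F_k)+\log\frac52-\frac{\log(3k+4)}{k+1}.\label{eq:main}
\end{align}
In particular, $\Hb(G_5\vee F_{43})>\Hb(G_5)+\Hb(F_{43})$.
\end{theorem}

With Remark \ref{rem:or}, this answers \eqref{eq:question}.

\begin{corollary}\label{cor:union}
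There are probabilistic graphs $G_1,G_2$, with the same vertices and distribution, such that
\begin{align}
  \Hb(G_1\cup G_2)>\Hb(G_1)+\Hb(G_2).
\end{align}
\end{corollary}

\subsection{Proof of Theorem \ref{th:main}}\label{section:proofmain}

The lower bound uses the following relaxation of Haemers' fitting matrices, which correspond to a constant $h$.

\begin{definition}[Graded matrix]
A graded matrix for $G$ is a pair $(M,h)$, where $M\in\mathbb R^{\cV\times\cV}$ and $h:\cV\to\{0,1,2,\dots\}$ is called the height, such that:
\begin{itemize}
\item[-] $M_{vv}\neq0$ for all $v\in\cV$;
\item[-] $M_{vv'}=0$ whenever $v,v'$ are separated and $h(v)\leq h(v')$.
\end{itemize}
\end{definition}

Lemma \ref{lemma:product} states that, under the OR product, ranks multiply while heights only add. Lemma \ref{lemma:rank} states that the relaxation costs no more than the entropy of the height. Both are proved in Section \ref{section:proofrank}.

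\begin{lemma}\label{lemma:product}
Let $(M_i,h_i)$ be a graded matrix for $G_i$, for $i\leq k$. Then $M_1\otimes\dots\otimes M_k$, with the height $(v_1,\dots,v_k)\mapsto\sum_i h_i(v_i)$, is a graded matrix for $G_1\vee\dots\vee G_k$.
\end{lemma}

\begin{lemma}\label{lemma:rank}
Let $(M_a,h_a)$ be a graded matrix for $G_a$, for $a\in\cA$, and let $G=\bigsqcup_{a\in\cA}^{P_A}G_a$. Then
\begin{align}
  \Hb(G)\geq\sum_{a\in\cA}P_A(a)\big[H(V_a)-H(h_a(V_a))-\log\rk M_a\big].\nonumber
\end{align}
\end{lemma}

The upper bound uses the identity of Charpenay, Le Treust and Roumy.

\begin{theorem}[{from \cite[Theorem III.2]{clr}}]\label{th:clr}
If $m\geq1$ and all the $mP_A(a)$ are integers, then
$\Hb\big(\bigsqcup_{a\in\cA}^{P_A}G_a\big)=\frac1m\Hb\big(\bigwedge_{a\in\cA}G_a^{\wedge mP_A(a)}\big)$.
\end{theorem}

\textbf{(Rates of $F_k$ and $G_5$)} Following Shannon's code for the pentagon \cite{shannon}, we give the vertex $(x,y)$ of $G_5^{\wedge k}\wedge G_5^{\vee k}$ the color $y-2x\in\mathbb Z_5^k$. Let $(x,y)\neq(x',y')$ have the same color. Then $y-y'=2(x-x')$, so $x\neq x'$ and $y\neq y'$. If $x,x'$ are adjacent in $G_5^{\wedge k}$, then $y-y'\in\{0,\pm2\}^k$, and $y,y'$ are separated in $G_5^{\vee k}$. Hence this is a coloring, and $\Hb(G_5^{\wedge k}\wedge G_5^{\vee k})\leq k\log5$. Theorem \ref{th:clr}, and the case $k=1$ with Lemma \ref{lemma:basic}(ii), give
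\begin{align}
  \Hb(F_k)\leq\frac{k}{k+1}\log5,\qquad\Hb(G_5)\leq\frac12\log5.\label{eq:upper}
\end{align}

\textbf{(A graded matrix for $G_5$)} On the vertices $0,1,2,3,4$, set
\begin{align}
  h=(0,2,1,1,3),\qquad q=(1,3,3,2,4),\label{eq:hq}
\end{align}
and let $M_{vv'}=q(v)-h(v')$, that is,
\begin{align}
  M=\begin{pmatrix}
  1&-1&0&0&-2\\
  3&1&2&2&0\\
  3&1&2&2&0\\
  2&0&1&1&-1\\
  4&2&3&3&1
  \end{pmatrix}.\label{eq:M}
\end{align}
This matrix has rank $2$ and no zero on its diagonal. The separated pairs $(v,v')$ with $h(v)\leq h(v')$ are $(0,2)$, $(0,3)$, $(3,1)$, $(1,4)$ and $(2,4)$, and $M$ vanishes on all five. So $(M,h)$ is a graded matrix. By Lemma \ref{lemma:product}, $G_5^{\vee j}$ has a graded matrix of rank $2^j$, with heights in $\{0,\dots,3j\}$.

\textbf{(A graded matrix for $G_5^{\vee2}$)} The five lines $\{(x,y):y-2x=c\}$ partition $\mathbb Z_5^2$. Each is a clique of $G_5^{\vee2}$, since for $d\neq0$ one of $d,2d$ equals $\pm1$. Take the matrix with entry $1$ on pairs that lie on the same line, and $0$ elsewhere. It has rank $5$, and it is graded with a constant height.

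\textbf{(Rate of $G_5\vee F_k$)} The vertices of $G_5\vee F_k$ fall into two parts, according to the two parts of $F_k$. Deleting the edges between them leaves the disjoint union of $G_5^{\vee2}$ and $G_5^{\vee(k+1)}$, with weights $\frac k{k+1}$ and $\frac1{k+1}$. By Lemma \ref{lemma:basic}(i) and Lemma \ref{lemma:rank},
\begin{align}
  \Hb(G_5\vee F_k)\geq{}&\frac{k}{k+1}\log\frac{25}{5}\nonumber\\
  &+\frac1{k+1}\log\frac{5^{k+1}}{(3k+4)2^{k+1}}.
\end{align}
Together with \eqref{eq:upper}, this gives \eqref{eq:main}.

Finally, for $k=43$, \eqref{eq:main} and \eqref{eq:upper} yield
\begin{align}
  \Hb(G_5\vee F_{43})-\Hb(F_{43})-\Hb(G_5)\geq\frac1{44}\log\frac{(5/4)^{22}}{133}.\nonumber
\end{align}
The right-hand side is positive, because $(5/4)^{11}>11.6$ and $11.6^2>134$.\qedbox

\section{Consequences}\label{section:consequences}

\subsection{The sharp substitute for subadditivity}

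The counterexample leads to the functional
\begin{align}
  \Hor(G)\doteq\sup_{k\geq1}\frac1k\Hb(G^{\vee k}).
\end{align}
The supremum is a limit (Lemma \ref{lemma:limit}), and $\Hb\leq\Hor\leq H_\kappa$ by Lemma \ref{lemma:basic}(iv). Theorem \ref{th:sharp} identifies $\Hor(G)$ as the worst-case price of adding $G$ to another problem. Its proof is in Section \ref{section:proofsharp}.

\begin{theorem}\label{th:sharp}
If $G_1,G_2$ have the same vertices and distribution, then
\begin{align}
  \Hb(G_1\cup G_2)\leq\Hor(G_1)+\Hb(G_2).\label{eq:repair}
\end{align}
For every probabilistic graph $G$,
\begin{align}
  \sup_{G'}\big[\Hb(G\vee G')-\Hb(G')\big]=\Hor(G).\label{eq:price}
\end{align}
Moreover, $\Hor$ is subadditive under $\cup$ and $\vee$. It is the smallest functional above $\Hb$ that is subadditive under $\vee$.
\end{theorem}

With $H_\kappa(G_1)$ in place of $\Hor(G_1)$, inequalities of the form \eqref{eq:repair} are classical; see \cite{kornerlongo,kornermarton,simonyi01}.

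\subsection{Single-letter formula for OR products}

An odd hole is a cycle of odd length at least $5$, and an odd antihole is the complement of such a cycle.

\begin{definition}[The class $\mathcal B$]
A nonempty set $\cS\subseteq\cV$ is \emph{basic} if $G[\cS]$ is a complete graph, an odd hole or an odd antihole. The graph $G$ belongs to $\mathcal B$ if $\STAB(G)$ is the set of vectors $w\geq0$ such that
\begin{align}
  \sum_{v\in\cS}w_v\leq\alpha(G[\cS])\quad\text{for all basic }\cS.\label{eq:constraints}
\end{align}
\end{definition}

The class $\mathcal B$ contains the h-perfect graphs, for which cliques and odd holes suffice in \eqref{eq:constraints}. These include the perfect graphs, the odd holes and the series-parallel graphs \cite[Ch.~9]{gls}. It also contains the odd antiholes \cite{padberg}. No formula for $\Hb$ is known on $\mathcal B$, even for the $7$-cycle. For OR products, however, we can determine $\Hb$ up to a logarithmic term. The proof is in Section \ref{section:proofsingle}.

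\begin{theorem}\label{th:single}
Let $G_1,\dots,G_k\in\mathcal B$ have arbitrary distributions. Then
\begin{align}
  0\leq\sum_{i\leq k}H_\kappa(G_i)-\Hb\Big(\bigvee_{i\leq k}G_i\Big)\leq\log\sum_{i\leq k}|\cV_i|.\label{eq:single}
\end{align}
In particular, $\Hor(G)=H_\kappa(G)$ for all $G\in\mathcal B$.
\end{theorem}

By \eqref{eq:price}, the saving $H_\kappa(G)-\Hb(G)$ of a graph in $\mathcal B$ can therefore be almost entirely lost in a union. The next corollary shows that the pentagon is not an isolated case. It is proved in Appendix \ref{section:proofimperfect}.

\begin{corollary}\label{cor:imperfect}
Every imperfect graph carries a distribution such that the resulting probabilistic graph $G$ satisfies $\Hb(G\vee G')>\Hb(G)+\Hb(G')$ for some $G'$. No perfect graph does.
\end{corollary}

\subsection{Size of the gap, fixed-length codes and capacity}

The following two corollaries are proved in Appendices \ref{section:proofgap} and \ref{section:proofcapacity}. The second one concerns the Shannon capacity $\Theta(G)=\lim_n\alpha(G^{\wedge n})^{1/n}$ and Witsenhausen's fixed-length rate $R(G)=\lim_n\frac1n\log\chi(G^{\wedge n})$, where $\chi$ is the chromatic number.

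\begin{corollary}\label{cor:gap}
There are pairs $G_1,G_2$ with $\Hb(G_1\cup G_2)$ arbitrarily large and
\begin{align}
  \Hb(G_1\cup G_2)\geq1.06\,\big(\Hb(G_1)+\Hb(G_2)\big).\label{eq:gap}
\end{align}
\end{corollary}

\begin{corollary}\label{cor:capacity}
For all $k\geq1$,
\begin{align}
  2^k\leq\Theta(G_5^{\vee k})\leq(3k+1)2^k.\label{eq:capacity}
\end{align}
There are graphs with $\Theta(G\vee G')<\Theta(G)\Theta(G')$, and graphs with $R(G_1\cup G_2)>R(G_1)+R(G_2)$.
\end{corollary}

\section{Example}\label{section:example}

Let the source letter be uniform on $\mathbb Z_5^k$. Consider $k$ side information channels, the $i$-th of which confuses two letters when their $i$-th coordinates differ by $\pm1$. Each channel alone requires $\frac12\log5$ bits per letter. When the channel may switch, the characteristic graph is $G_5^{\vee k}$. Lemma \ref{lemma:rank}, applied to the $k$-th tensor power of \eqref{eq:M}, and Lemma \ref{lemma:basic}(iv) give
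\begin{align}
  k\log\tfrac52-\log(3k+1)\leq\Hb(G_5^{\vee k})\leq k\log\tfrac52.\label{eq:example}
\end{align}
For $k=44$, the individual rates add up to less than $51.09$ bits, while the switching problem needs more than $51.10$ bits. For $k=1000$, they add up to less than $1161$ bits, while the switching problem needs between $1310$ and $1322$ bits.

\section{Proof of Lemmas \ref{lemma:product} and \ref{lemma:rank}}\label{section:proofrank}

\subsection{Proof of Lemma \ref{lemma:product}}

The entry of $M_1\otimes\dots\otimes M_k$ at $(v,v')$ is $\prod_i(M_i)_{v_iv_i'}$. It is nonzero when $v=v'$.

Let $v,v'$ be separated in the OR product, with $\sum_ih_i(v_i)\leq\sum_ih_i(v_i')$. The set $\mathcal D=\{i:v_i\neq v_i'\}$ is nonempty. No coordinate is adjacent, so $v_i,v_i'$ are separated for every $i\in\mathcal D$. The other coordinates contribute equally to both heights, hence
\begin{align}
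  \sum_{i\in\mathcal D}h_i(v_i)\leq\sum_{i\in\mathcal D}h_i(v_i').
\end{align}
Therefore some $i\in\mathcal D$ has $h_i(v_i)\leq h_i(v_i')$, and the factor $(M_i)_{v_iv_i'}$ is zero.\qedbox

\subsection{Proof of Lemma \ref{lemma:rank}}

Let $V$ be the random vertex of $G$, let $A$ be the index of the copy that contains it, and let $Z=(A,h_A(V))$. Let $(V^n,Z^n)$ consist of $n$ independent copies of $(V,Z)$, and let $c$ be a coloring of $G^{\wedge n}$.

Fix a color and a value $z^n$ of $Z^n$, with indices $a_1,\dots,a_n$. Let $\mathcal I$ be the set of words that have this color and this value. Two distinct words $v^n,v'^n\in\mathcal I$ are non-adjacent in $G^{\wedge n}$, so $v_t,v_t'$ are separated for some $t$. These two vertices lie in $G_{a_t}$ and have the same height, hence $(M_{a_t})_{v_tv_t'}=0$.

It follows that the submatrix of $M_{a_1}\otimes\dots\otimes M_{a_n}$ indexed by $\mathcal I$ is diagonal, with nonzero diagonal entries. Thus $|\mathcal I|\leq\prod_t\rk M_{a_t}$, and
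\begin{align}
  nH(V)&\leq H(c(V^n))+H(Z^n)+H(V^n\,|\,c(V^n),Z^n)\nonumber\\
  &\leq H(c(V^n))+nH(Z)+n\,\mathbb E[\log\rk M_A].
\end{align}
This holds for all $n$ and $c$, so
\begin{align}
  \Hb(G)\geq H(V)-H(Z)-\mathbb E[\log\rk M_A].
\end{align}
Since $A$ is a function of $V$ and also of $Z$, we have $H(V)-H(Z)=H(V|A)-H(Z|A)$, which gives the stated bound.\qedbox

\section{Proof of Theorem \ref{th:sharp}}\label{section:proofsharp}

\subsection{Preliminary results}

\begin{lemma}\label{lemma:limit}
For every $G$, $\Hor(G)=\lim_k\frac1k\Hb(G^{\vee k})$. Consequently, $\Hor(G^{\vee k})=k\Hor(G)$.
\end{lemma}

\textit{Proof.} Let $u_k=\Hb(G^{\vee k})$. This sequence is nondecreasing by Lemma \ref{lemma:basic}(iii). Every edge of $(G^{\vee k})^{\wedge l}$ is an edge of $G^{\vee kl}$, so $u_{kl}\geq lu_k$ by Lemma \ref{lemma:basic}(i) and (ii). Hence $u_m\geq\lfloor m/k\rfloor u_k$, and $\liminf_m u_m/m\geq u_k/k$ for every $k$.\qedbox

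\begin{lemma}\label{lemma:twostage}
If $G_1,G_2$ have the same vertices and distribution, then for all $n\geq1$,
\begin{align}
  n\Hb(G_1\cup G_2)\leq\Hb(G_1^{\vee n})+H_\chi(G_2^{\wedge n}).
\end{align}
\end{lemma}

\textit{Proof.} Let $c$ and $d$ be colorings of least entropy of $G_2^{\wedge n}$ and of $(G_1^{\vee n})^{\wedge m}$. Cut a word $x\in\cV^{nm}$ into blocks $x_1,\dots,x_m\in\cV^n$. We claim that
\begin{align}
  x\mapsto\big(c(x_1),\dots,c(x_m),d(x)\big)
\end{align}
is a coloring of $(G_1\cup G_2)^{\wedge nm}$.

Let $x,x'$ be adjacent in that graph, with $c(x_i)=c(x_i')$ for all $i$. If $x_i\neq x_i'$, then these blocks have a position at which they are separated in $G_2$. They are not separated in $G_1\cup G_2$ at this position, so they are adjacent in $G_1$ there. Hence $x_i$ and $x_i'$ are equal or adjacent in $G_1^{\vee n}$ for every $i$. It follows that $d(x)\neq d(x')$, as claimed.

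We obtain
\begin{align}
  H_\chi\big((G_1\cup G_2)^{\wedge nm}\big)\leq H_\chi\big((G_1^{\vee n})^{\wedge m}\big)+mH_\chi(G_2^{\wedge n}).\nonumber
\end{align}
Divide by $m$ and let $m\to\infty$.\qedbox

\subsection{Main proof of Theorem \ref{th:sharp}}

Dividing by $n$ in Lemma \ref{lemma:twostage} and letting $n\to\infty$ gives \eqref{eq:repair}.

Let $\sigma$ be the supremum in \eqref{eq:price}. By Lemma \ref{lemma:basic}(iii), applied to OR powers, $\Hor(G\vee G'^\circ)=\Hor(G)$. So \eqref{eq:repair}, applied to the union \eqref{eq:orunion}, gives $\sigma\leq\Hor(G)$. Conversely, taking $G'=G^{\vee j}$ for $j=1,\dots,k$ and summing yields
\begin{align}
  \Hb(G^{\vee(k+1)})-\Hb(G)\leq k\sigma.
\end{align}
By Lemma \ref{lemma:limit}, $\Hor(G)\leq\sigma$.

Next, $(G_1\cup G_2)^{\vee k}=G_1^{\vee k}\cup G_2^{\vee k}$. Thus \eqref{eq:repair} and Lemma \ref{lemma:limit} give
\begin{align}
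  \Hb\big((G_1\cup G_2)^{\vee k}\big)\leq k\Hor(G_1)+\Hb(G_2^{\vee k}).
\end{align}
Dividing by $k$ shows that $\Hor$ is subadditive under $\cup$, and hence under $\vee$ by \eqref{eq:orunion}.

Finally, let $f\geq\Hb$ be subadditive under $\vee$. Then $kf(G)\geq f(G^{\vee k})\geq\Hb(G^{\vee k})$ for all $k$, so $f\geq\Hor$.\qedbox

\section{Proof of Theorem \ref{th:single}}\label{section:proofsingle}

\subsection{Preliminary results}

Lemma \ref{lemma:holes} provides a graded matrix for each constraint in \eqref{eq:constraints}. Lemma \ref{lemma:mixture} splits the source distribution among these constraints.

\begin{lemma}\label{lemma:holes}
Let $G$ be a complete graph, an odd hole or an odd antihole. Then $G$ has a graded matrix of rank at most $\alpha(G)$, with heights in $\{0,\dots,|\cV|-1\}$.
\end{lemma}

\textit{Proof.} For a complete graph, take the all-ones matrix and $h=0$.

In an odd antihole, the separated pairs form an odd cycle of length at least $5$. This cycle maps homomorphically to the $5$-cycle formed by the separated pairs of $G_5$. So there is a map $\phi:\cV\to\mathbb Z_5$ that sends separated pairs to separated pairs. With $h$ and $M$ from \eqref{eq:hq} and \eqref{eq:M}, the matrix $(M_{\phi(v)\phi(v')})_{v,v'}$ is graded for the height $h\circ\phi$. Its rank is at most $2=\alpha(G)$, and the heights are at most $3$.

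Now let $G$ be the cycle on $1,\dots,2l+1$, in this order, so that $\alpha(G)=l\geq2$. Let $b(v)=\lceil v/2\rceil\in\{1,\dots,l+1\}$. The fibers of $b$ are $l$ edges and the singleton $\{2l+1\}$. Define $h$ and $s$ by
\begin{align}
  \big(h(v),s(v)\big)=\begin{cases}
  (0,\,l+1)&\text{if $v$ is odd, }v<2l+1,\\
  (1,\,1)&\text{if }v=2l+1,\\
  (i+1,\,i+1)&\text{if }v=2i.
  \end{cases}\nonumber
\end{align}
The heights are at most $l+1\leq2l$, and $s(v)\neq b(v)$ for all $v$. Set
\begin{align}
  M_{vv'}=\prod_{j\in\{1,\dots,l+1\}\setminus\{b(v'),s(v')\}}\big(b(v)-j\big).
\end{align}
Each column is a polynomial of degree $l-1$ in $b(v)$, so $\rk M\leq l$. Also, $M_{vv'}\neq0$ if and only if $b(v)\in\{b(v'),s(v')\}$. In particular, the diagonal has no zero.

Let $v,v'$ be separated, with $M_{vv'}\neq0$. We must show that $h(v)>h(v')$. The fibers of $b$ are cliques, so $b(v)=s(v')$. There are three cases.
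\begin{itemize}
\item[-] If $v'$ is odd and $v'<2l+1$, then $v=2l+1$, and $h(v)=1>0=h(v')$.
\item[-] If $v'=2l+1$, then $v\in\{1,2\}$. As $1$ is adjacent to $v'$, we have $v=2$, and $h(v)=2>1=h(v')$.
\item[-] If $v'=2i$, then $v\in\{2i+1,2i+2\}$. As $2i+1$ is adjacent to $v'$, we have $v=2i+2$, and $h(v)=h(v')+1$.\qedbox
\end{itemize}

\begin{lemma}\label{lemma:mixture}
Let $G\in\mathcal B$. There are a distribution $\pi$ on the basic sets, and a distribution $Q_\cS$ on each $\cS$ in the support of $\pi$, such that $\sum_\cS\pi(\cS)Q_\cS=P_V$ and
\begin{align}
  H_\kappa(G)=\sum_\cS\pi(\cS)\big[H(Q_\cS)-\log\alpha(G[\cS])\big].\label{eq:mixture}
\end{align}
\end{lemma}

\textit{Proof.} Write $\alpha_\cS=\alpha(G[\cS])$, and let $w$ attain the minimum in \eqref{eq:defHk}. Then $w_v>0$ on the support of $P_V$. We may take $w_v=0$ elsewhere, because $\STAB(G)$ is closed under setting coordinates to zero.

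Apply the Karush--Kuhn--Tucker conditions to the coordinates in the support, with the linear constraints \eqref{eq:constraints}. They give multipliers $\lambda_\cS\geq0$, which vanish unless $\sum_{v\in\cS}w_v=\alpha_\cS$, such that
\begin{align}
  P_V(v)=w_v\sum_{\cS\ni v}\lambda_\cS.\label{eq:kkt}
\end{align}
Outside the support, both sides of \eqref{eq:kkt} are zero.

For $\lambda_\cS>0$, set $\pi(\cS)=\lambda_\cS\alpha_\cS$ and $Q_\cS(v)=w_v/\alpha_\cS$ for $v\in\cS$. Each $Q_\cS$ is a distribution. By \eqref{eq:kkt}, $\sum_\cS\pi(\cS)Q_\cS=P_V$, so $\pi$ is a distribution too. Finally,
\begin{align}
  H(Q_\cS)-\log\alpha_\cS=\sum_{v\in\cS}Q_\cS(v)\log\frac1{w_v},
\end{align}
and averaging over $\pi$ gives \eqref{eq:mixture}.\qedbox

\subsection{Main proof of Theorem \ref{th:single}}

The left inequality in \eqref{eq:single} is Lemma \ref{lemma:basic}(iv).

For each $i\leq k$, take $\pi_i$ and $(Q_{i,\cS})_\cS$ from Lemma \ref{lemma:mixture}. Let $P_A=\pi_1\otimes\dots\otimes\pi_k$, with support $\cA$. For $a=(\cS_1,\dots,\cS_k)\in\cA$, let $J_a=\bigvee_iG_i[\cS_i]$, where $G_i[\cS_i]$ carries the distribution $Q_{i,\cS_i}$.

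The inclusions $\prod_i\cS_i\subseteq\prod_i\cV_i$ define a map from $\bigsqcup_{a\in\cA}^{P_A}J_a$ to $\bigvee_iG_i$. It sends edges to edges. It also preserves the distribution, since $\sum_\cS\pi_i(\cS)Q_{i,\cS}=P_{V_i}$.

By Lemmas \ref{lemma:holes} and \ref{lemma:product}, $J_a$ has a graded matrix of rank at most $\prod_i\alpha(G_i[\cS_i])$, whose height takes at most $L=\sum_i|\cV_i|$ values. Therefore
\begin{align}
  &\Hb\big(\textstyle\bigvee_iG_i\big)\geq\Hb\big(\textstyle\bigsqcup_{a\in\cA}^{P_A}J_a\big)\label{eq:s1}\\
  &\geq\sum_{i}\sum_\cS\pi_i(\cS)\big[H(Q_{i,\cS})-\log\alpha(G_i[\cS])\big]-\log L\label{eq:s2}\\
  &=\sum_iH_\kappa(G_i)-\log L.\label{eq:s3}
\end{align}
Here \eqref{eq:s1} is Lemma \ref{lemma:basic}(i), \eqref{eq:s2} is Lemma \ref{lemma:rank}, and \eqref{eq:s3} is \eqref{eq:mixture}. This proves \eqref{eq:single}. Taking all the $G_i$ equal to $G$, dividing by $k$ and letting $k\to\infty$ gives $\Hor(G)=H_\kappa(G)$.\qedbox

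\section{Conclusion}

Complementary graph entropy is not subadditive under the union of graphs. The exact worst-case price of adding a graph is $\Hor$, and this price equals K\"orner's entropy on the class $\mathcal B$. Two questions are not settled here. We do not know whether $\Hor=H_\kappa$ for all graphs, and we do not know the supremum of the constants that can replace $1.06$ in \eqref{eq:gap}.

\appendices

\section{Proof of Lemma \ref{lemma:basic}}\label{section:proofbasic}

(i) Applied letter by letter, $\phi$ sends adjacent words of $G^{\wedge n}$ to adjacent words of $G'^{\wedge n}$. Composing a coloring of $G'^{\wedge n}$ with this map gives a coloring of $G^{\wedge n}$ with the same entropy.

(ii) Take the limit in \eqref{eq:defHb} along the multiples of $k$.

(iii) Let $c$ be a coloring of $(G\vee G')^{\wedge n}$. For each fixed $v'^n$, the map $c(\cdot,v'^n)$ is a coloring of $G^{\wedge n}$. Since $V^n$ and $V'^n$ are independent,
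\begin{align}
  H\big(c(V^n,V'^n)\big)\geq H\big(c(V^n,V'^n)\,|\,V'^n\big)\geq H_\chi(G^{\wedge n}).\nonumber
\end{align}
If $G'$ has no edge, the reverse inequality follows from (i), applied to the projection on $\cV$.

(iv) We have $\Hb\leq H_\kappa$ \cite{kornerlongo,alonorlitsky}. A product of independent sets is independent in the OR product. So if $w_i\in\STAB(G_i)$ for all $i$, then $w_1\otimes\dots\otimes w_k\in\STAB(\bigvee_iG_i)$. By \eqref{eq:defHk}, $H_\kappa(\bigvee_iG_i)\leq\sum_iH_\kappa(G_i)$.\qedbox

\section{Proof of Corollary \ref{cor:imperfect}}\label{section:proofimperfect}

By \eqref{eq:price}, a suitable $G'$ exists if and only if $\Hb(G)<\Hor(G)$. A perfect graph satisfies $\Hb=H_\kappa$ for every distribution \cite{cklms}, hence $\Hb=\Hor$.

An imperfect graph has an induced odd hole or odd antihole \cite{spgt}. Take the uniform distribution on its $N$ vertices. Words of probability zero can be given their own colors at no cost, so we may delete all the other vertices. Lemmas \ref{lemma:holes}, \ref{lemma:product} and \ref{lemma:rank} then give $\Hor(G)\geq\log(N/\alpha(G))$.

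There is an $n$ with $\alpha(G^{\wedge n})>\alpha(G)^n$. For the cycle of length $2l+1$, this follows from $\alpha(G^{\wedge2})=l^2+\lfloor l/2\rfloor$ \cite{hales}. For an odd antihole, it follows from $\Theta(G)>2$ \cite{bohmanholzman}. The graph $G^{\wedge n}$ is vertex-transitive. Averaging a largest independent set over its automorphisms shows that $\STAB(G^{\wedge n})$ contains the constant vector $\alpha(G^{\wedge n})/N^n$. By Lemma \ref{lemma:basic}(ii) and (iv),
\begin{align}
  \Hb(G)\leq\frac1n\log\frac{N^n}{\alpha(G^{\wedge n})}<\log\frac N{\alpha(G)}\leq\Hor(G),
\end{align}
as required.\qedbox

\section{Proof of Corollary \ref{cor:gap}}\label{section:proofgap}

Deleting edges from $F_k\vee F_k$ leaves the disjoint union of $G_5^{\vee2}$, two copies of $G_5^{\vee(k+1)}$, and $G_5^{\vee2k}$. Their weights are proportional to $k^2,k,k,1$. Use the graded matrices of Section \ref{section:proofmain} on the first three parts, and the identity matrix with a constant height on the last one. Lemma \ref{lemma:rank} gives
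\begin{align}
  \liminf_{k\to\infty}\Hb(F_k\vee F_k)\geq\log5+2\log\tfrac52=\log\tfrac{125}4.
\end{align}
By \eqref{eq:upper}, $2\Hb(F_k)\leq\log25$, and $\log\frac{125}4>1.069\log25$. By Remark \ref{rem:or}, a large $k$ gives a pair $G_1,G_2$ that satisfies \eqref{eq:gap}, with $\Hb(G_1\cup G_2)>0$.

It remains to make the rates large. Let $G^{(m)}$ be the lexicographic power of $G$. Its vertex set is $\cV^m$, with the product distribution, and two tuples are adjacent if they are adjacent in the first coordinate where they differ. Then $(G_1\cup G_2)^{(m)}=G_1^{(m)}\cup G_2^{(m)}$, so it suffices to show that $\Hb(G^{(m)})=m\Hb(G)$ for every $G$.

Every edge of $G^{\wedge m}$ is an edge of $G^{(m)}$, so $\Hb(G^{(m)})\geq m\Hb(G)$. Conversely, view a vertex of $(G^{(m)})^{\wedge n}$ as an $m\times n$ array, and apply a coloring of $G^{\wedge n}$ to each row. Take two adjacent arrays, and the first row in which they differ. Each difference in this row is the first one in its column, so it is an edge of $G$. The two rows are thus adjacent in $G^{\wedge n}$ and receive different colors. Hence $H_\chi((G^{(m)})^{\wedge n})\leq mH_\chi(G^{\wedge n})$.\qedbox

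\section{Proof of Corollary \ref{cor:capacity}}\label{section:proofcapacity}

A product of $k$ separated pairs is independent in $G_5^{\vee k}$, which gives the lower bound in \eqref{eq:capacity}. For the upper bound, split an independent set of $(G_5^{\vee k})^{\wedge n}$ according to the sequence of heights of its words. There are at most $(3k+1)^n$ parts. As in the proof of Lemma \ref{lemma:rank}, each part has at most $2^{kn}$ elements.

We have $\Theta(G_5)=\sqrt5$ \cite{shannon,lovasz} and $133\cdot2^{44}<5^{22}$, so $\Theta(G_5^{\vee44})<\Theta(G_5)^{44}$. Hence $\Theta(G_5\vee G_5^{\vee k})<\Theta(G_5)\Theta(G_5^{\vee k})$ for some $k\leq43$.

Finally, $G_5^{\vee44}$ is the union of $44$ graphs, each of which maps homomorphically to $G_5$. Since $G_5^{\wedge2}$ is $5$-colorable, each has $R\leq\frac12\log5$. On the other hand, $R(G_5^{\vee44})\geq\Hb(G_5^{\vee44})>22\log5$ by \eqref{eq:example}. So subadditivity of $R$ fails at some step when these graphs are added one at a time.\qedbox

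\end{document}
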